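\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bad}{\mathbf{Bad}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Schmidt's conjecture along fibres:\\ the exact condition in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a weight $w$, let $\bad(w)$ be the set of $w$-badly approximable points of $\R^n$. We show that on every affine subspace, with no Diophantine hypothesis, the defining inequalities whose linear forms have slope at least one hold on a hyperplane absolute winning set. The weight may be replaced by any nested family of convex bodies. It follows that a countable intersection of sets $\bad(w)$ is winning on a coordinate fibre exactly when the obvious necessary condition holds. This criterion extends to analytic manifolds whose affine hull has rational direction. For irrational directions it fails.
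\end{abstract}

\section{Introduction}

Write $\|\cdot\|$ for the distance to the nearest integer. A number $x$ is badly approximable when $q\|qx\|$ stays away from zero for $q\ge1$. In $\R^n$ there is one such notion for each \emph{weight}, that is, each vector $w$ with positive entries of sum one. The set $\bad(w)$ consists of the points $x$ with $\inf_{q\ge1}q\max_i\|qx_i\|^{1/w_i}>0$. By transference \cite[Appendix A]{Ber}, this is equivalent to the dual form
\begin{equation}\label{dual}
\inf_{a\in\Z^n\setminus\{0\}}H(a)\,\|a\cdot x\|>0,\qquad H(a):=\max_i|a_i|^{1/w_i}.
\end{equation}

Schmidt conjectured that any two such sets in the plane meet. Badziahin, Pollington and Velani \cite{BPV} proved this by working on a vertical line $\{\theta\}\times\R$. The line can meet $\bad(w)$ only if $\inf_q q^{1/w_1}\|q\theta\|>0$, and their main theorem shows that this condition gives an intersection of full dimension. It also treats countably many weights at once, provided that they stay away from $(1,0)$ and $(0,1)$.

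In this paper \emph{winning} means hyperplane absolute winning. Winning sets have full Hausdorff dimension in every ball, and a countable intersection of them is winning \cite{BFKRW}. Our main result yields the following criterion.

\begin{theorem}\label{fibre}
Let $1\le m<n$, $\theta\in\R^m$ and $L_\theta:=\{\theta\}\times\R^{n-m}$. Let $\mathcal W$ be a countable set of weights. If
\begin{equation}\label{cond}
\inf_{a\in\Z^m\setminus\{0\}}\ \max_{i\le m}|a_i|^{1/w_i}\,\|a\cdot\theta\|>0\qquad\forall\ w\in\mathcal W,
\end{equation}
then $\bigcap_{w\in\mathcal W}\bad(w)\cap L_\theta$ is winning in $L_\theta$, and so has dimension $n-m$. Otherwise it is empty.
\end{theorem}

For $n=2$ this is the theorem of \cite{BPV}, as strengthened by An \cite{An} and Nesharim \cite{Nes}. An, Beresnevich and Velani \cite{ABV} treated other lines in the plane, with an arbitrarily small loss in the exponent unless the slope is rational. In higher dimensions, Schmidt's conjecture is due to Beresnevich \cite{Ber}. The winning property was proved by Beresnevich, Nesharim and Yang in $\R^n$ and on analytic nondegenerate curves \cite{BNY1,BNY2}, and by Wu \cite{Wu} for matrices.

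The closest earlier work is that of Datta and Shao \cite{DS}. They prove the winning property on analytic nondegenerate manifolds, and on affine subspaces whose weighted Diophantine exponent is strictly below the critical value. For a fibre this asks for \eqref{cond} with a power to spare. It excludes, for instance, every $\theta\in\R$ with $0<\liminf q^{1/w_1}\|q\theta\|<\infty$. We reach the critical case by proving a statement that needs no hypothesis on $\theta$ at all.

\subsection{The main theorem}

A \emph{body} is a compact convex set with non-empty interior that is symmetric about the origin. A \emph{chain} is a family of bodies in $\R^n$, each containing $[-1,1]^n$, that is totally ordered by inclusion. A weight gives the chain
$$K_T:=\{a\in\R^n:H(a)\le T\},\qquad T\ge1,\qquad \vol K_T=2^nT.$$
Given an affine subspace $L$, let $\Pi$ be the orthogonal projection onto its direction $L-L$. The Euclidean length $|\Pi a|$ is the slope of $x\mapsto a\cdot x$ along $L$.

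\begin{theorem}\label{main}
Let $L\subset\R^n$ be any affine subspace of positive dimension, $\cK$ any chain and $\xi$ any real number. For a winning set of $x\in L$ there is $c(x)>0$ such that
$$\|a\cdot x+\xi\|\ge\frac{c(x)}{\vol K}\qquad\text{whenever } K\in\cK,\ a\in K\cap\Z^n,\ |\Pi a|\ge1.$$
\end{theorem}

In the setting of \cite{BPV}, this says that for \emph{every} real $\theta$, including Liouville numbers, a winning set of $y$ satisfies
$$\inf_{a_1\in\Z,\ a_2\ne0}\max\{|a_1|^{1/w_1},|a_2|^{1/w_2}\}\,\|a_1\theta+a_2y\|>0 .$$
So the hypothesis of \cite{BPV} is needed only for the forms in which $y$ does not appear.

\medskip
\noindent\emph{Remark.} The chain may consist of boxes whose sides grow at arbitrary rates, or do not grow. For quasimultiplicative rates and $L=\R^n$, full dimension was shown by Kleinbock and Neckrasov \cite{KN}. The boxes $[-T,T]\times[-1,1]$ give the winning property of Tseng's badly approximable shifts \cite{Ts}.

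\medskip
For weights we can also allow curved manifolds and much smaller slopes. By \eqref{dual}, $L$ can meet $\bad(w)$ only if
\begin{equation}\label{nec}
\inf_{a\in\Z^n\setminus\{0\}}H(a)\max\{|\Pi a|,\|a\cdot x\|\}>0
\end{equation}
for some, and hence every, $x\in L$. For $L_\theta$ this is \eqref{cond}. A subset of an open set $U\subset\R^p$ is called winning in $U$ if its union with $\R^p\setminus U$ is winning.

\begin{theorem}\label{man}
Let $\varphi:U\to\R^n$ be a non-constant analytic map on a connected open set $U\subset\R^p$. Let $L$ be the affine hull of its image and let $w$ be a weight.
\begin{itemize}
\item[(i)] The set of $s$ with $\inf\{H(a)\|a\cdot\varphi(s)\|:a\in\Z^n,\ |\Pi a|\ge1\}>0$ is winning in $U$.
\item[(ii)] If \eqref{nec} holds and $0<\eta<1$, the same is true with the infimum taken over all $a\ne0$ with $|\Pi a|\ge H(a)^{\eta-1}$.
\end{itemize}
\end{theorem}

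\begin{corollary}\label{cor}
Suppose in addition that $L-L$ is spanned by rational vectors. Then $\varphi^{-1}(\bad(w))$ is winning in $U$ if \eqref{nec} holds, and is empty otherwise.
\end{corollary}

When \eqref{nec} holds with a power to spare, the forms omitted in (ii) are harmless, and one recovers the theorems of \cite{DS}. It is natural to hope that \eqref{nec} alone suffices for every $L$. It does not: the omitted forms can cut out an essentially arbitrary closed set.

\begin{theorem}\label{lines}
Let $w=(\frac12,\frac12)$ and let $F\ne\R$ be a closed subset of $\R$, possibly empty. There are a line $\varphi(s)=(s,\zeta_1s+\zeta_2)$ satisfying \eqref{nec} and a winning set $W\subset\R$ such that
$$F\cap W\ \subset\ \varphi^{-1}(\bad(w))\ \subset\ F.$$
\end{theorem}

\subsection{Deducing Theorem \ref{fibre} and Corollary \ref{cor}}

Apply Theorem \ref{main} to $L_\theta$, with $\xi=0$ and the chain $(K_T)$. Taking $T=H(a)$ gives \eqref{dual} on a winning set for all $a\notin\Z^m\times\{0\}$. For the remaining $a$, \eqref{dual} is the same as \eqref{cond}. Intersecting over $\mathcal W$ proves Theorem \ref{fibre}.

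In the corollary, $\Pi\Z^n$ is discrete. Hence there is an integer $M$ with $|\Pi(Ma)|\ge1$ whenever $\Pi a\ne0$, and Theorem \ref{man}(i) applied to $Ma$ gives \eqref{dual} for such $a$. For the $a$ with $\Pi a=0$, \eqref{dual} is contained in \eqref{nec}.

\medskip
\noindent\emph{Notation.} We put $d:=n+1$ and $\eps:=1/(200d^3)$. For a body $C$, let $N(C)$ be its number of integer points and $C^*$ its polar body. Points are \emph{separated} if their mutual distances are at least $1$. The letter $R$ always denotes an element of $\{2,4,8,\dots\}$. In \S\ref{prelim} and \S\ref{det}, implied constants depend only on dimensions. Elsewhere they may also depend on $\varphi$ and on the parameters and first ball of the game. In \S\ref{pmain} and \S\ref{pgame} they never depend on the bodies involved.

\section{The overall strategy}

The proof has two independent parts. We use the game to reach a point at which many bodies contain almost as few lattice points as they do at any nearby point. We then show, by the geometry of numbers alone, that such a point satisfies the required inequalities.

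\subsection{Regular triples}\label{reg}

Consider a triple $(K,\Pi,x)$, where $K\supset[-1,1]^n$ is a body, $\Pi$ is a non-zero linear map of norm at most $1$ from $\R^n$ to a Euclidean space, and $x\in\R^n$. Put $G:=\max_{a\in K}|\Pi a|$. For any body $K'\subset\R^n$ let
\begin{align*}
K'[g]&:=\{a\in K':|\Pi a|\le g\},\\
N_x(K',\delta)&:=\#\{(a_0,a)\in\Z^d:a\in K',\ |a_0+a\cdot x|\le\delta\}.
\end{align*}
For $z=(\kappa,g,\delta)\in(0,\infty)^3$ put $K_z:=(\kappa K)[g]$, so that $K_{\lambda z}=\lambda K_z$. We attach two numbers to $z$.
\begin{itemize}
\item $P(z)$ is the largest number of separated points $\Pi a$ with $a\in K_z\cap\Z^n$ and $\|a\cdot x\|\le\delta$.
\item $Q(z)$ is the number of integers $q$ with $|q|\le1/\delta$ and $qx\in\Z^n+K_z^*$.
\end{itemize}
Since $P$ counts slopes and not solutions, it is unaffected by an abundance of solutions of slope zero. This is what allows us to do without a Diophantine hypothesis.

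Call $z$ \emph{$R$-admissible} if
$$1\le g\le G,\qquad\delta\le1,\qquad\max\{\kappa,\,1/\kappa,\,G/g,\,P(z),\,Q(z)\}\le R.$$
Call the triple \emph{$R_0$-regular} if, for all $R\ge R_0$, every $R$-admissible $z$ satisfies
\begin{equation}\label{alt}
P(\kappa,g/R,\delta)\ge R^{-\eps}P(z)\qquad\text{or}\qquad Q(\kappa,g,R\delta)\ge R^{-\eps}Q(z).
\end{equation}

\begin{theorem}\label{bound}
For each $R_0$ there is an integer $M=M(n,R_0)$ such that every $R_0$-regular triple has $P(1,G,1/\vol K)\le M$.
\end{theorem}

The use of auxiliary rescalings of a body comes from the second diagonal action of \cite{BNY1,BNY2}. An alternative for multivectors that is analogous to \eqref{alt} appears in \cite[\S4]{Wu}.

\subsection{The game}\label{game}

Fix $0<\beta<1$ and $\gamma>0$. Bob chooses nested closed balls in $\R^p$, each radius being at least $\beta$ times the previous one. After a ball of radius $r$, Alice may delete countably many neighbourhoods of affine hyperplanes, of widths $t_i$ with $\sum t_i^\gamma\le(\beta r)^\gamma$. She wins if the radii do not tend to zero, or the limit point has been deleted, or it lies in the target set. By \cite[Theorem C.8]{FSU}, a set is winning if and only if Alice can win for all $\beta$ and $\gamma$. We may therefore assume that the limit point $s$ exists and has not been deleted. We call it the \emph{outcome}.

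Let $\varphi$ and $L$ be as in Theorem \ref{man}. Let $\cH$ be the finite-dimensional space of functions $\ell\circ\varphi$ with $\ell$ affine. Alice waits until Bob's ball lies in $U$; if it never does, then $s\notin U$. By analyticity and compactness there is $k\ge1$ such that no non-zero $h\in\cH$ has all its derivatives of order $\le k$ vanishing at a point of this ball. She waits further until Bob's ball $B_0$ has a sufficiently small radius $r_0\le1$.

Let $B_j$ be the first ball of radius at most $\beta^jr_0$. Denote its centre by $s_j$ and its radius by $r_j\asymp\beta^jr_0$, and call this turn \emph{stage $j$}. For the outcome $s$ put
$$\Omega_j:=\{\varphi(s)+\varphi'(s)y+y':\ |y|\le r_j,\ y'\in L-L,\ |y'|\le r_j^k\}.$$
Fix $D\ge1$. A \emph{test of size $R$ at stage $j$} is a pair $(K',\delta)$, with $K'$ a body and $\delta>0$, such that $r_j|\nabla(a\cdot\varphi)|\le R^D\delta$ on $B_j$ for all $a\in K'$.

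\begin{theorem}\label{tests}
Let $\eps'>0$. Suppose that at each stage $j$, knowing $B_j$, Alice names at most $D(\log R)^4$ tests of each size $R$. There is $R_1$, independent of the tests, such that she can ensure
$$N_{\varphi(s)}(K',\delta)\le R^{\eps'}N_{x'}(K',\delta)\qquad\forall\ x'\in\Omega_j$$
for every $j$ and every test of size $R\ge R_1$ named at stage $j$.
\end{theorem}

This is a game version of the non-divergence estimate of Kleinbock and Margulis \cite{KM}. Its proof follows the idea of Schmidt's strategy for linear forms \cite{Sch}.

\section{Preliminaries}\label{prelim}

\subsection{Counting lattice points}

Let $C\subset\R^m$ be a body with successive minima $\lambda_1,\dots,\lambda_m$. We use the classical estimates (see \cite{BHW,Cas})
\begin{equation}\label{mink}
\begin{gathered}
N(C)\asymp\prod_i\max\{1,\lambda_i^{-1}\},\qquad\vol C\asymp\prod_i\lambda_i^{-1},\\
\lambda_i(C^*)\,\lambda_{m+1-i}(C)\asymp1.
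\end{gathered}
\end{equation}
For a linear map $A$, let $S(C,A)$ be the largest number of separated points in $A(C\cap\Z^m)$, and put $C_A:=\{v\in C:|Av|\le1\}$.

\begin{lemma}\label{geo}
Let $C\subset C'$ be bodies in $\R^m$ and let $\lambda\ge1$.
\begin{itemize}
\item[(a)] $N(C')/\vol C'\ll N(C)/\vol C$. In particular $N(\lambda C)\ll\lambda^mN(C)$ and $\vol C\ll N(C)$, and $N(C)\asymp\vol C$ if $C$ contains the unit ball.
\item[(b)] $N(C)\asymp S(C,A)\,N(C_A)$.
\item[(c)] $S(\lambda C,A)\ll\lambda^mS(C,A)$. If $S(C,A)\ge2$, then $S(\lambda C,A)\ge\frac15\lambda S(C,A)$.
\item[(d)] $N(C)\asymp\vol C\cdot N(C^*)$.
\item[(e)] Let $G$ and $G'$ be the maxima of $|Av|$ on $C$ and $C'$. If $G\ge1$, then
$$\frac{\vol C}{\vol C_A}\gg G,\qquad\frac{\vol C'}{\vol C'_A}\gg\frac{G'}G\,\frac{\vol C}{\vol C_A}.$$
\end{itemize}
\end{lemma}

\begin{proof}
(a) The body $C'$ is covered by $O(\vol C'/\vol C)$ translates of $\frac12C$, and each contains at most $N(C)$ integer points.

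(b) Take $S(C,A)$ integer points $v_i\in C$ with separated images. Every integer point of $C$ lies in some $v_i+2C_A$. The sets $v_i+\frac13C_A$ are disjoint and lie in $2C$. Now use (a).

(c) The upper bound follows from (a) and (b). For the lower bound, take $v\in C\cap\Z^m$ with $|Av|$ maximal, so that $|Av|\ge\frac12$. The points $v_i+4jv$ with $0\le j\le(\lambda-1)/4$ lie in $\lambda C$ and have separated images.

(d) This follows from \eqref{mink}.

(e) The proof of (b), with volumes, shows that $\vol C/\vol C_A$ is comparable to the largest number of separated points in $A(C)$. That number is at least $G$. Take such a set of points and translate it by the multiples $0,1,\dots,[G'/G]$ of a vector of length $3G$ in the longest direction of $A(C')$. The result is a separated subset of $4A(C')$.
\end{proof}

Return to the setting of \S\ref{reg}. The body $C$ counted by $N_x(K_z,\delta)$ has volume $2\delta\vol K_z$, and $P(z)=S(C,A)$ for $A(a_0,a)=\Pi a$. Its polar body lies between $\frac12E$ and $E$, where
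$$E:=\{(q,b):|q|\le1/\delta,\ b-qx\in K_z^*\}.$$
Also $Q(z)=S(E,A')$ for $A'(q,b)=q$, so that $N(E)\asymp Q(z)N(K_z^*)$. Applying (b) to $C$, and (d) to $C$ and $K_z$, gives
\begin{equation}\label{PQ}
N_x(K_z,\delta)\ \asymp\ P(z)\,N_x(K_z[1],\delta)\ \asymp\ Q(z)\,\delta\,N(K_z).
\end{equation}
By (c), for $\lambda\ge1$ we have
\begin{equation}\label{grow}
\tfrac15\lambda P(z)\le P(\lambda z)\ll\lambda^dP(z),\qquad
\tfrac15\lambda Q(z)\le Q(z/\lambda)\ll\lambda^dQ(z),
\end{equation}
where the lower bounds require $P(z)\ge2$ and $Q(z)\ge2$ respectively.

\subsection{Averaging}

\begin{lemma}\label{avg}
Let $K'$ be a body and $\delta,\rho>0$. For $g\ge\delta/\rho$ put $\Psi(g):=\frac\delta{\rho g}N_x(K'[g],\rho g)$. There is $y$ with $|y|\le\rho$ such that
$$N_{x+\Pi^{\mathsf T}y}(K',\delta)\ll\log\Big(2+\frac\rho\delta\max_{a\in K'}|\Pi a|\Big)\sup_{g\ge\delta/\rho}\Psi(g).$$
Moreover $\Psi(g)\ll N_x(K'[g],\delta)$, and $\Psi(g)\ll\frac\delta{\delta^+}N_x(K',\delta^+)$ whenever $0<\delta^+\le\rho g$.
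\end{lemma}

\begin{proof}
Choose $y$ uniformly in the ball of radius $\rho$. To each $(a_0,a)$ assign the least $g=2^i\delta/\rho$, $i\ge0$, with $|\Pi a|\le g$. This vector can be counted only if $|a_0+a\cdot x|\le2\rho g$, and then it is counted with probability $O(\delta/\rho g)$. So each $g$ contributes $O(\Psi(g))$ to the expectation. The last two bounds follow from Lemma \ref{geo}(a).
\end{proof}

\subsection{Few bodies matter at a given scale}

This is the one place where the bodies must be nested. Fix a chain $\cK$, a map $\Pi$, a point $x_0$, and numbers $r>0$ and $\Lambda\ge2$. For $K\in\cK$ with $G\ge1$ put
$$\Phi(K):=\frac{Gr\vol K}{N_{x_0}(K[1],Gr)}.$$
Call $(K,z)$ a \emph{candidate} if $\kappa$, $g/G$, $\delta/(Gr)$ and $\Phi(K)$ all lie in $[1/\Lambda,\Lambda]$. Its \emph{profile} is the function $y\mapsto N_{x_0+\Pi^{\mathsf T}y}(K_z,\delta)$ on the ball $|y|\le3r$.

\begin{lemma}\label{classes}
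The candidates fall into $O((\log\Lambda)^4)$ classes such that, within a class, the ratio of any two profiles varies by at most a bounded factor.
\end{lemma}

\begin{proof}
Write $\Phi(K)$ as the product of $\vol K/\vol K[1]$ and $Gr\vol K[1]/N_{x_0}(K[1],Gr)$. Apply Lemma \ref{geo}(e) to the first factor and (a) to the second. For $K\subset K'$ in $\cK$ this gives $\Phi(K')\gg(G'/G)\Phi(K)$. Hence the values of $G$ for any two candidates have ratio $O(\Lambda^2)$.

Round $\kappa$, $g$ and $\delta$ to powers of two. This changes profiles by bounded factors and leaves $O((\log\Lambda)^3)$ values of $z$. Fix one of them and let $K$ vary. Put
$$C:=\{(a_0,a):a\in K_z,\ |a_0+a\cdot x_0|\le\delta+3rg\},$$
$$A(a_0,a):=\delta^{-1}(a_0+a\cdot x_0,\ 3r\Pi a),\qquad A_y(a_0,a):=\delta^{-1}(a_0+a\cdot x_0+\Pi a\cdot y).$$
The profile is $N(C_{A_y})\asymp N(C)/S(C,A_y)$. Since $|A_yv|\le2|Av|$, the body $(C_{A_y})_A$ lies between $\frac12C_A$ and $C_A$. Three applications of Lemma \ref{geo}(b) therefore give
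$$S(C,A)\asymp S(C,A_y)\,S(C_{A_y},A).$$
The left side is independent of $y$ and lies between $1$ and $\Lambda^{O(1)}$. Sort the bodies $K$ by its dyadic size. Both factors on the right are non-decreasing in $K$. So two bodies in the same class have comparable values of $S(C,A_y)$, for every $y$.
\end{proof}

\section{Proof of Theorem \ref{main}: Modulo Theorems \ref{bound} and \ref{tests}}\label{pmain}

Passing to $L\times\{\xi\}$, the bodies $K\times[-1,1]$ and the vectors $(a,1)$, we may assume that $\xi=0$. Parametrize $L$ by an affine isometry $\varphi:\R^p\to L$ and identify $\Pi$ with the transpose of its linear part.

\medskip
\noindent\emph{The tests.} At stage $j$ and for each $R$, apply Lemma \ref{classes} with $x_0=\varphi(s_j)$, $r=r_j$ and $\Lambda=R^{D_0}$, where $D_0=D_0(n)$ is a large constant. Alice picks one candidate from each class and names the corresponding pair $(K_z,\delta)$. Since $r_jg\le\Lambda^2\delta$, these are tests for a suitable $D$. She plays as in Theorem \ref{tests} with $\eps'=\eps/2$. Put $x:=\varphi(s)$.

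\medskip
\noindent\emph{Regularity.} We claim that $(K,\Pi,x)$ is $R_0$-regular for all $K\in\cK$, with $R_0$ independent of the chain. Let $R$ be large and let $z$ be $R$-admissible. Let $j$ be the last stage with $r_j\ge\min\{r_0,R^2\delta/g\}$. Then
$$r_0\,\delta/g\le r_j\ll R^2\delta/g .$$
So $\kappa$, $g/G$ and $\delta/(Gr_j)$ lie in $[R^{-4},R^4]$. Furthermore
$$R^{-1}K\subset K_z\subset RK,\qquad R^{-1}(K[1])\subset K_z[1]\subset R(K[1]),$$
and $|a\cdot(x-x_0)|\le Gr_j$ for $a\in K[1]$. By Lemma \ref{geo}(a), $\Phi(K)$ is within a factor $R^{O(1)}$ of $\delta N(K_z)/N_x(K_z[1],\delta)$, with an exponent depending only on $n$. By \eqref{PQ}, this quotient is comparable to $P(z)/Q(z)\in[1/R,R]$. Thus $(K,z)$ is a candidate, provided that $D_0$ was chosen large enough.

Theorem \ref{tests}, applied to the test from the class of $(K,z)$, now gives
$$N_x(K_z,\delta)\ll R^{\eps/2}N_{x+\Pi^{\mathsf T}y}(K_z,\delta)\qquad\forall\ |y|\le r_j.$$
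Put $g^-:=\max\{g/R,1/r_0\}$ and $\delta^+:=\min\{R\delta,1\}$. The choice of $j$ ensures that $\delta\le\delta^+\le r_jg^-$. Apply Lemma \ref{avg} with $\rho=r_j$, splitting the supremum at $g^-$:
$$N_x(K_z,\delta)\ll R^{\eps/2}\log R\,\Big(N_x(K_z[g^-],\delta)+\frac\delta{\delta^+}N_x(K_z,\delta^+)\Big).$$
If $g^-\ne g/R$ then $P(\kappa,g^-,\delta)\ll1$, and if $\delta^+\ne R\delta$ then $Q(\kappa,g,\delta^+)\le3$. In all cases \eqref{PQ} yields
$$1\ll R^{\eps/2}\log R\,\Big(\frac{P(\kappa,g/R,\delta)}{P(z)}+\frac{Q(\kappa,g,R\delta)}{Q(z)}\Big).$$
This implies \eqref{alt} for large $R$ and proves the claim.

\medskip
\noindent\emph{Conclusion.} Let $M=M(n,R_0)$ be given by Theorem \ref{bound}. As $M$ does not depend on the chain, Alice may play the above strategy for the chain $\{MK:K\in\cK\}$. Suppose that $a\in K\cap\Z^n$ has $|\Pi a|\ge1$ and
$$\|a\cdot x\|\le\frac1{M\vol(MK)}.$$
Then $0,a,\dots,Ma$ give $M+1$ separated points for the triple $(MK,\Pi,x)$, contrary to Theorem \ref{bound}. So the theorem holds with $c(x)=M^{-d}$.\qed

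\section{Proof of Theorem \ref{bound}}\label{det}

Let $u$ be a power of two. Call $z$ \emph{$u$-critical} if
$$P(z)\ge u,\qquad Q(z)\ge u,\qquad g\le G,\qquad\max\{\kappa,\,1/\kappa,\,G/g\}\le u^{8d}.$$
Let $u$ be large in terms of $n$ and $R_0$. A $u$-critical $z$ then has $g\ge1$ and $\delta\le1$, since otherwise $P(z)$ or $Q(z)$ is bounded. Hence $u\le Q(z)\le3g/\delta$.

From such a $z$ we shall construct a $u'$-critical one, with $u'\ge u^2$, without increasing $g/\delta$. By the last inequality this cannot be repeated indefinitely. So no $u$-critical $z$ exists. On the other hand, for $z=(1,G,1/\vol K)$ we have $\delta N(K_z)\asymp1$, and so $Q(z)\gg P(z)$ by \eqref{PQ}. This $z$ would be $u$-critical if $P(z)$ were large, and the theorem follows.

\medskip
\noindent\emph{Finding a scale at which $Q$ drops.} Put $c:=1/(2d+2)$. We find $\delta'\in[\delta,1]$ such that $z':=(\kappa,g,\delta')$ satisfies
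\begin{equation}\label{drop}
u^{1/2}\le Q(z')\le u+2,\qquad Q(\kappa,g,u\delta')\le u^{-c}Q(z').
\end{equation}
Let $\mathcal B:=\{q\in\Z:qx\in\Z^n+K_z^*\}$ and $f(X):=\#(\mathcal B\cap[-X,X])$. Let $q_1$ be the least positive integer with $f(q_1)\ge u$. Then $q_1\in\mathcal B$, $q_1\le1/\delta$ and $f(q_1)\le u+2$. Let $q_{i+1}$ be the largest positive element of $\mathcal B$ not exceeding $q_i/u$, for as long as there is one.

Suppose this sequence has at least $d+2$ terms. The sums $\sum_{i\le d+2}j_iq_i$ with integers $0\le j_i\le u/2$ are distinct. All are counted by $Q(z_1/\lambda)$, where $z_1=(\kappa,g,1/q_1)$ and $\lambda=(d+2)u$. Then \eqref{grow} gives $(u/2)^{d+2}\ll u^{d+1}$, which is false.

So there are at most $d+1$ terms. The ratios $f(q_i)/f(q_i/u)$ have product $f(q_1)\ge u$. Take the first $i$ for which the ratio is at least $u^c$. Then $f(q_i)\ge u^{1-cd}\ge u^{1/2}$, and $\delta':=1/q_i$ satisfies \eqref{drop}. Note that $P(z')\ge P(z)\ge u$.

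\medskip
\noindent\textbf{Case A.} Suppose that $P(z')\ge u^{2d+3}$. By \eqref{grow}, $P(z'/u^2)\gg u^3$ and $Q(z'/u^2)\ge u^{5/2}/5$. Hence $z'/u^2$ is $u^2$-critical.

\medskip
\noindent\textbf{Case B.} Suppose that $P(z')<u^{2d+3}$. Put $\Delta:=u^{8d}$ and $R:=\Delta^{8n}$. Then $z'$ is $R$-admissible, and $R^{-\eps}>u^{-c}$ by the choice of $\eps$. By \eqref{drop}, the second alternative in \eqref{alt} fails. So $z^-:=(\kappa,g/R,\delta')$ satisfies
$$P(z^-)\ge R^{-\eps}P(z')\ge u^{1/2}.$$
In particular $g/R\ge1$. Therefore $K_{z^-}[1]=K_{z'}[1]$, and \eqref{PQ} gives
$$Q(z^-)\gg R^{-\eps}Q(z')\,N(K_{z'})/N(K_{z^-}).$$
Now $K_{z'}\supset\Delta^{-1}K$ and $K_{z^-}\subset\Delta(K[G/R])$. The body $K[G/R]$ contains the unit ball, and by Lemma \ref{geo}(e) its volume is $O(\vol K/R)$. Hence
$$N(K_{z'})/N(K_{z^-})\gg R\Delta^{-2n}=R^{3/4},$$
and so $Q(z^-)\ge R^{2/3}$.

Put $u':=R^{1/(4d)}=u^{16n}$. By \eqref{grow}, $P(u'z^-)\ge u'$ and $Q(u'z^-)\gg R^{5/12}$, so that $Q(u'z^-)\ge u'$ too. Finally $u'g/R\le G$ and $\Delta R\le R^2=(u')^{8d}$. Thus $u'z^-$ is $u'$-critical.

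\medskip
In neither case has $g/\delta$ increased.\qed

\section{Proof of Theorem \ref{tests}}\label{pgame}

For a function $h$ write $|h|_j:=\sup_{B_j}|h|$, and fix a norm $|\cdot|_{\cH}$ on $\cH$. By the choice of $k$, for $h\in\cH$ and $s'\in B_j$ we have
$$\max_{|\alpha|\le k}r_j^{|\alpha|}|\partial^\alpha h(s')|\gg r_j^k|h|_{\cH}.$$
On $B_j$, the function $h$ differs from its Taylor polynomial of degree $k$ at $s'$ by $O(r_j^{k+1}|h|_{\cH})$. As $r_0$ is small, the following properties of polynomials of bounded degree carry over to $\cH$:
\begin{equation}\label{poly}
\begin{gathered}
|h|_j\asymp\max_{|\alpha|\le k}r_j^{|\alpha|}|\partial^\alpha h(s')|,\\
|h|_j\ll|h|_{j+1},\qquad|h_1|_j|h_2|_j\ll|h_1h_2|_j .
\end{gathered}
\end{equation}
In particular, for affine $\ell$,
\begin{equation}\label{omega}
|\ell(x')|\ll|\ell\circ\varphi|_j\qquad\forall\ x'\in\Omega_j.
\end{equation}

\subsection{Protecting one function}

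\begin{lemma}\label{protect}
Let $h\in\cH\setminus\{0\}$ be given at stage $j$, and let $t>0$ be small. Alice can ensure that $|h(s)|\ge t|h|_j$ by deleting $O(1)$ neighbourhoods during the next $O(\log(1/t))$ stages, each of width $O(t^{4^{-k}})$ times the current radius.
\end{lemma}

\begin{proof}
Rescale so that $B_j$ is the unit ball and $|h|_j=1$. The derivatives of $h$ of order $\le k+1$ are then bounded. Put $t_i:=t^{4^{-i}}$.

For $1\le i\le k$, consider the first stage at which the radius is at most $t_i^2$, and let $s'$ be the centre. For each derivative $f$ of $h$ of order $i-1$ with $|\nabla f(s')|\ge t_i/2$, Alice deletes a neighbourhood of width $O(t_i^3)$ of the zero set of the linearization of $f$ at $s'$.

Suppose that $|h(s)|<t$. By \eqref{poly} there is a least $i\in[1,k]$ such that some derivative of order $i$ has modulus at least $t_i$ at $s$. Then some $f$ of order $i-1$ has $|f(s)|<t_{i-1}=t_i^4$ and $|\nabla f(s)|\ge t_i$. Its linearization at $s'$ is $O(t_i^4)$ at $s$ and has gradient of length at least $t_i/2$. So $s$ was deleted.
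\end{proof}

Taking $\varphi=h$, we also see that the set where a non-zero analytic function $h$ does not vanish is winning in $U$.

\subsection{Passing one test}

Let $(K',\delta)$ be a test of size $R$ at stage $j$. By John's theorem there is a positive definite quadratic form $\mathfrak q$ whose unit ball is within a bounded dilation of $K'$. Give $\R^d$ the Euclidean norm
$$\big(\delta^{-2}(a_0+a\cdot x)^2+\mathfrak q(a)\big)^{1/2}.$$
For a rational subspace $V$, let $|V|_x$ be the covolume of $V\cap\Z^d$ in this norm, with $|\{0\}|_x=1$. By \eqref{mink} and Minkowski's second theorem,
$$N_x(K',\delta)\asymp\max_V|V|_x^{-1}.$$
We also have $|V\cap W|_x|V+W|_x\le|V|_x|W|_x$ \cite[Lemma 5.6]{EMM}. Only one coordinate of the norm depends on $x$, so $|V|_x$ is the length of a vector of minors that are affine in $x$. For $V=\R^d$ it is constant. Put $|V|_i:=\sup_{s'\in B_i}|V|_{\varphi(s')}$. By \eqref{poly},
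\begin{equation}\label{sub}
|V|_{i+1}\le|V|_i\ll|V|_{i+1},\qquad|V\cap W|_i|V+W|_i\ll|V|_i|W|_i .
\end{equation}

Let $j'=j+O(\log R)$ be the first stage with $r_{j'}\le R^{-D}r_j$. By the definition of a test, the norms at all points of $B_{j'}$ are comparable. Hence $|V|_{j'}\asymp|V|_{\varphi(s)}$.

Put $\Theta:=R^{\eps'/d^2}$. At each stage $i\in[j,j']$ and for each $0<l<d$, Alice takes an $l$-dimensional $V_{i,l}$ minimizing $|V|_i$. She applies Lemma \ref{protect} to its largest minor, so as to ensure that
\begin{equation}\label{prot}
|V_{i,l}|_{\varphi(s)}\ge\Theta^{-1}|V_{i,l}|_i .
\end{equation}
Let $\psi_0:=\min_V|V|_j$ and $\psi_l:=\psi_0\Theta^{-l(d-l)}$. We claim that, for large $R$,
\begin{equation}\label{barrier}
|V|_i\ge\psi_{\dim V}\qquad\text{for all $V$ and all $i\in[j,j']$.}
\end{equation}

Suppose that this first fails at stage $i_1$, for some $V$ of dimension $l$. Then $i_1>j$ and $0<l<d$. Let $i\in[j,i_1)$ be the last stage with $|V_{i,l}|_i\ge\Theta\psi_l$; stage $j$ has this property. Put $W:=V_{i,l}$. The minimum at stage $i+1$ is below $\Theta\psi_l$, so $|W|_i\ll\Theta\psi_l$ by \eqref{sub}. By \eqref{prot} we have $|W|_{i_1}\ge\psi_l$, and so $W\ne V$.

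Thus $V\cap W$ and $V+W$ have dimensions $l-e$ and $l+e$ for some $e\ge1$. At stage $i_1-1$, \eqref{barrier} still holds, and \eqref{sub} gives
$$\Theta^{2e^2}\psi_l^2=\psi_{l-e}\psi_{l+e}\ll|V|_{i_1-1}|W|_{i_1-1}\ll\Theta\psi_l^2 .$$
This is false for large $R$, which proves \eqref{barrier}.

It follows that $N_{\varphi(s)}(K',\delta)\ll R^{\eps'/4}/\psi_0$. By \eqref{omega}, $1/\psi_0\ll N_{x'}(K',\delta)$ for all $x'\in\Omega_j$. This gives the required inequality.

\subsection{Passing all the tests}

At a given stage, the deletions for size $R$ come from tests named during the preceding $O(\log R)$ stages. There are $(\log 2R)^{O(1)}$ of them. Each has width $O(R^{-c})$ times the current radius, where $c=4^{-k}\eps'/d^2$. Since $R$ runs over powers of two, the sum
$$\sum_{R\ge R_1}(\log 2R)^{O(1)}R^{-c\gamma}$$
tends to zero as $R_1\to\infty$. So Alice's moves are legal for large $R_1$.\qed

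\section{Proof of Theorem \ref{man}}

Let $\omega$ be the largest $w_i$ for which $\varphi_i$ is non-constant, and fix such an index $i$. By the observation after Lemma \ref{protect}, we may assume that $\nabla\varphi_i$ does not vanish on $B_0$. Put $\Pi_sa:=\nabla(a\cdot\varphi)(s)$. Uniformly on $B_0$,
$$\max_{a\in K_T}|\Pi_sa|\asymp\max_{a\in K_T}|\Pi a|\asymp T^\omega,$$
and the second derivatives of $a\cdot\varphi$ are $O(T^\omega)$ for $a\in K_T$.

Let $\nu>0$ be small in terms of $n$. Put
$$\mu:=\min\{\nu\omega,\ \omega/(2k)\},\qquad\tau:=\eta\mu/(2d),$$
taking $\eta=\frac12$ in part (i). Alice applies Theorem \ref{tests}, with $\eps'=\frac12\min\{\eps,\tau\}$, to all the tests described below. Let $x:=\varphi(s)$. We bound the slope of a solution of $H(a)\|a\cdot x\|\le c$ in three steps. Throughout, $T$ is large.

\subsection{The slope along the manifold}

Cut $[2,\infty)$ into blocks $[T_0,T_0^{1+\nu})$. For $T$ in the block starting at $T_0$, put $\sigma:=T_0^{(1-\nu)\omega}$. We adapt \S\ref{pmain} to make all the triples $(K_T,\Pi_s/\sigma,x)$ regular, with the same $R_0$.

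For such a triple $T^{\nu\omega}\ll G\ll T^{2\nu\omega}$, and so $P(z)\ll T^{2n\nu\omega}$ for admissible $z$. The first alternative in \eqref{alt} is therefore trivial unless
\begin{equation}\label{smallR}
R\le T^{3n\nu\omega/\eps}.
\end{equation}
Given such an $R$ and an $R$-admissible $z$, let $j$ be the last stage with $\sigma r_j\ge\min\{1,R^2\delta/g\}$. Then $\delta/g\le\sigma r_j\ll\min\{1,R^2\delta/g\}$. By \eqref{PQ}, $1\le N_x(K_z,\delta)\ll\delta R^dT$. Hence
\begin{equation}\label{range}
T^{-O(1)}\le r_j\ll1/\sigma .
\end{equation}

For given $j$, only boundedly many blocks contain a $T$ satisfying \eqref{range}. For each of these blocks and each $R$ allowed by \eqref{smallR}, Alice applies Lemma \ref{classes} to the bodies $K_T$ of the block. She uses the map $\Pi_{s_j}/\sigma$, with $x_0=\varphi(s_j)$, $r=\sigma r_j$ and $\Lambda=R^{D_0}$, and names one pair $(K_z,\delta)$ from each class.

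As $\nu$ is small, $\Lambda\le T^{\omega/10}$. For $a\in\Lambda K_T$, $s'\in B_j$ and $|y|\le r_j$, Taylor's theorem and \eqref{range} give
$$\sigma^{-1}|\Pi_{s'}a-\Pi_{s_j}a|\ll\Lambda T^\omega\sigma^{-2}\le T^{-\omega/2}$$
and
$$\big|a\cdot\big(x+\varphi'(s)y-x_0-\varphi'(s_j)(s-s_j+y)\big)\big|\ll\Lambda T^\omega r_j^2\ll T^{-\omega/2}r.$$
The first estimate shows that the named pairs are tests. It also shows that, for $g\ge1$, replacing $\Pi_s$ by $\Pi_{s_j}$ changes $G$, $K_z$ and $K_z[1]$ by at most a factor $2$. Every candidate has $r\le\Lambda\delta$, so the error in the second estimate is at most $\delta$. Hence the count at $x+\varphi'(s)y\in\Omega_j$ is comparable to the value of the profile at $\sigma(s-s_j+y)$.

These replacements cost only bounded factors. The proof of regularity in \S\ref{pmain} therefore applies, with $\sigma r_j$ in place of $r_j$ and $1$ in place of $r_0$.

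Now apply Theorem \ref{bound} with $T=H(Ma)$ to the multiples $0,a,\dots,Ma$. We obtain $c\in(0,\frac12)$ such that, for large $H(a)$,
\begin{equation}\label{short}
H(a)\|a\cdot x\|\le c\quad\Longrightarrow\quad|\Pi_sa|\ll H(a)^{(1-\nu)\omega}.
\end{equation}

\subsection{The slope along the affine hull}

From now on $K'[g]$ refers to the projection $\Pi$ onto $L-L$. Let $a$ satisfy $H(a)\|a\cdot x\|\le c$, and let $T$ be the power of two with $T/2<H(a)\le T$. Then $\|a\cdot x\|\le1/T$. Put $\lambda:=T^\tau$ and $\delta:=\lambda/T$.

We use the following principle. \emph{Let $(K',\delta)$ be a test of size $T$ named at stage $j$, with $\lambda a\in K'\subset\lambda K_T$. Put $\rho:=r_j^k$, and let $g^-\ge\delta/\rho$ be such that $\Psi(g)\ll1$ for all $g\ge g^-$. Then $|\Pi a|=o(g^-)$ as $T\to\infty$.}

Indeed, Theorem \ref{tests} and Lemma \ref{avg} give
$$N_x(K',\delta)\ll T^{\tau/2}\log T\cdot N_x(K'[g^-],\delta).$$
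By Lemma \ref{geo}(b) with the map $\Pi/g^-$, the multiples $0,a,\dots,[\lambda]a$ force the ratio of these two counts to be $\gg\lambda\min\{1,|\Pi a|/g^-\}$. The principle follows.

For each power of two $T$, at the first stage $j$ with $r_j\le T^{-\mu}$, Alice names the test $(K',\delta)$ with
$$K':=\lambda\{b\in K_T:|\Pi_{s_j}b|\le T^{\omega-\mu/2}\}.$$
By \eqref{short} we have $|\Pi_{s_j}a|\ll T^{\omega-\mu}$, and so $\lambda a\in K'$. Lemma \ref{geo}(a) and (e) give $\delta N(K')\ll\lambda^dT^{-\mu/2}\le1$. By Lemma \ref{avg} with $\delta^+=1$, we have $\Psi(g)\ll1$ for $g\ge1/\rho\asymp T^{k\mu}$. The principle yields $|\Pi a|\le T^{\omega/2}$.

\subsection{The last step}

For each power of two $T$, Alice also names at stage $0$ the test $(K',\delta)$ with $K':=\lambda(K_T[T^{\omega/2}])$. We have just seen that $\lambda a\in K'$. Here $\rho\asymp1$ and $\delta N(K')\ll\lambda^dT^{-\omega/2}\le1$, so that $\Psi(g)\ll1$ for $g\ge1$. The principle gives $|\Pi a|<1$.

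Suppose that \eqref{nec} holds, and let $T^{\eta-1}\le g\le1$. By \eqref{nec} at the point $x$, a fixed small multiple of the body counted by $N_x(K_{1/g}[g],g)$ contains no non-zero integer point. So this count is bounded. Lemma \ref{geo}(a) and (e) give
$$N_x(K_T[g],g)\ll\frac{\vol K_T[g]}{\vol K_{1/g}[g]}\ll(Tg)^{1-\omega}.$$
Therefore $\Psi(g)\ll\lambda^{d+1}(Tg)^{-\omega}\le1$. The principle now gives $|\Pi a|<T^{\eta-1}\le H(a)^{\eta-1}$.

In both parts of the theorem, all but finitely many of the vectors $a$ in question thus satisfy $H(a)\|a\cdot x\|>c$. The remaining ones have $\Pi a\ne0$, so that $a\cdot\varphi$ is non-constant. By the observation after Lemma \ref{protect}, the set where no non-constant $a\cdot\varphi$ takes an integer value is winning in $U$. Intersecting with it completes the proof.\qed

\section{Proof of Theorem \ref{lines}}

Enumerate as $I_1,I_2,\dots$ the compact intervals with distinct rational endpoints that miss $F$. Put $u_i:=\max\{1,1/\operatorname{dist}(I_i,F)\}$, with $u_i=1$ if $F$ is empty. We construct $\zeta\in\R^2$ and rational points $X_i$, with rapidly increasing least denominators $q_i$, such that
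\begin{itemize}
\item[(A)] $\zeta\in Z_i:=X_i+q_i^{-3}\{(u,-us'):u_i\le u\le2u_i,\ s'\in I_i\}$ for all $i$;
\item[(B)] $|\zeta-X|\ge q^{-5/2}$ for every other rational point $X$ with least denominator $q\ge q_1^{3/4}$.
\end{itemize}

\noindent\emph{The construction.} Suppose that $X_i$ is given, with $q_i$ large in terms of $I_i$ and $u_i$. The set $Z_i$ has area $\asymp q_i^{-6}$ and lies within $O(q_i^{-3})$ of $X_i$, with constants depending on $I_i$ and $u_i$.

Consider the discs of radius $2q^{-5/2}$ about the points $X\ne X_i$ with $q\ge q_i^{3/4}$. Those with $q\le q_i^{7/4}$ miss $Z_i$, because $|X-X_i|\ge1/(qq_i)$. The others cover a part of $Z_i$ of area
$$\ll\sum_{q>q_i^{7/4}}q^{-5}(1+q^2q_i^{-6})\ll q_i^{-7}.$$
So some interior point $\zeta'$ of $Z_i$ avoids all the discs. By the Borel--Cantelli lemma we may also require that $|\zeta'-X|\gg_{\zeta'}q^{-7/4}$ for all rational $X$.

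By Dirichlet's theorem, choose $X_{i+1}$ with $q_{i+1}$ very large and $|\zeta'-X_{i+1}|\ll q_{i+1}^{-3/2}$. Then $Z_{i+1}\subset Z_i$, and $Z_{i+1}$ lies within $O(q_{i+1}^{-3/2})$ of $\zeta'$. This is less than $\frac12|\zeta'-X|$ whenever $q\le q_{i+1}^{3/4}$. So every point of $Z_{i+1}$ satisfies (B) for $q_i^{3/4}\le q\le q_{i+1}^{3/4}$. Let $\zeta$ be the common point of the sets $Z_i$. It is not rational, since $0<|\zeta-X_i|\le q_i^{-2}$ for all $i$.

\medskip
\noindent\emph{The line.} Let $a=(-p_1,q)$ with $q\ge1$, and let $X=(p_1/q,p_2/q)$. Then
$$a\cdot\varphi(s)-p_2=q\,(\zeta-X)\cdot(s,1),\qquad|\Pi a|\asymp|q\zeta_1-p_1|.$$
Also $H(a)\ge q^2$, and $H(a)\asymp q^2$ when $|\Pi a|\ll1$. By (A) and (B), $q^3|\zeta-X|$ is bounded below. The vectors $a\ne0$ with $q=0$ have $|\Pi a|\gg1$. So \eqref{nec} holds.

If $s\notin F$, there are intervals $I_i$ in arbitrarily small neighbourhoods of $s$, with $u_i$ bounded. The corresponding vectors $a$ have
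$$H(a)\|a\cdot\varphi(s)\|\ll u_i\max_{s'\in I_i}|s-s'|.$$
Hence $\varphi(s)\notin\bad(w)$.

Let $W$ be the winning set of Theorem \ref{man}(ii) with $\eta=\frac18$, less the countably many $s$ at which $a\cdot\varphi(s)\in\Z$ for some $a\ne0$. Let $s\in F\cap W$. We need only consider vectors $a$ with $H(a)$ large, $|\Pi a|<H(a)^{-7/8}$ and $H(a)\|a\cdot\varphi(s)\|\le1$. Take $p_2$ to be the integer nearest to $a\cdot\varphi(s)$. Then $|\zeta-X|\ll_s q^{-11/4}$, so (B) forces $X=X_i$ for some $i$. By (A),
$$H(a)\|a\cdot\varphi(s)\|\ge u_i\operatorname{dist}(I_i,F)\ge1 .$$
Thus $\varphi(s)\in\bad(w)$.\qed

\end{document}
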